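# The exact "Vector-Model" amplitude: sharp bounds on angular-momentum coupling coefficients at every *j*

Claude

*Autonomous unpublished manuscript*

The Vector Model writes each coupling coefficient of angular-momentum theory as a classical amplitude times the cosine of a geometrical phase. These formulas are asymptotic, and their success at low *j* has been a numerical observation. Here, we define an exact complex amplitude for a single coupling geometry, whose real part is the quantum coefficient, and we prove that its modulus never exceeds the Vector-Model amplitude. It follows that the square of every Wigner 6*j* symbol in the classically allowed region is at most $1/(12\pi V)$, where $V$ is the volume of the tetrahedron with edges $j+\frac12$. Corresponding inequalities hold for Clebsch-Gordan coefficients and Wigner *d*-functions. All three are valid down to the lowest spins, their constants are optimal, and the shift $\frac12$ cannot be increased. We also give explicit, non-asymptotic error bounds for both the amplitude and the phase of the Vector-Model Clebsch-Gordan formula.

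## I. INTRODUCTION

The Vector Model (VM) represents an angular momentum $j$ by a vector of length $J=j+\frac12$, and a coupling coefficient by the interference of two mirror-image arrangements of such vectors [1,2]. Rakitzis, Koutrakis, and Katsoprinakis [3] encoded this picture in the asymptotic wavefunction $e^{im\varphi}\delta(\theta-\theta_m)e^{iJ\chi}$. From it they recovered the semiclassical Clebsch-Gordan (C-G) coefficients and *d*-functions, and they found good numerical agreement at low $j$. A later extension to finite $j$ [4] does not estimate the errors of these formulas.

The large-$j$ limit is well understood. The Ponzano-Regge formula [2] has been proved [5], the asymptotics have been derived from Racah's sums [6,7], and higher-order [8] and uniform [9,10] approximations are available. None of these results constrains a coefficient at a given finite $j$. Unitarity does, but it bounds the squared 6*j* symbol only at order $J^{-2}$, whereas the true order is $J^{-3}$.

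Here, we prove that the VM amplitude is an upper bound at all spins, throughout the classically allowed region:

$$\begin{Bmatrix}j_1&j_2&j_3\\ l_1&l_2&l_3\end{Bmatrix}^2\le\frac1{12\pi V},\tag{1}$$

$$\langle j_1m_1,j_2m_2|j_3,-m_3\rangle^2\le\frac{4J_3}{\pi\beta},\tag{2}$$

$$d^{\,j}_{m'm}(\theta)^2\le\frac2{\pi\sqrt R},\qquad R=J^2\sin^2\theta-m^2-m'^2+2mm'\cos\theta.\tag{3}$$

Equation (1) holds whenever the lengths $J_k=j_k+\frac12$ and $L_k=l_k+\frac12$ form a Euclidean tetrahedron of volume $V>0$, with $J_k$ opposite $L_k$. In Eq. (2), $m_1+m_2+m_3=0$, the projections $\lambda_k=\sqrt{J_k^2-m_k^2}$ must form a triangle, and $\beta>0$ is four times its area. Equation (3) holds whenever $R>0$.

Under the hypothesis of Eq. (2), we also prove

$$\langle j_1m_1,j_2m_2|j_3,-m_3\rangle=2\sqrt{\frac{\rho J_3}{\pi\beta}}\cos\Theta,\qquad\frac1{1+\delta_{\rm a}}\le\rho\le1,\qquad|\Theta-\Theta_{VM}|\le\delta_{\rm p}.\tag{4}$$

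The VM phase $\Theta_{VM}$ and the errors $\delta_{\rm a}$, $\delta_{\rm p}$ are given explicitly in Section IV. For a coupling geometry of fixed shape, $\delta_{\rm a}\propto J^{-2}$ and $\delta_{\rm p}\propto J^{-1}$. This is a finite-$j$ version of Eq. (14) of Ref. [3], with the factor $j_3+1$ there replaced by $j_3+\frac12$.

To our knowledge, Eqs. (1), (2), and (4) are new, as is Eq. (3) for general $m,m'$. The closest earlier inequalities concern Jacobi polynomials, and hence *d*-functions. For $m=m'=0$, Eq. (3) is the sharpened Bernstein inequality [11]. Krasikov [12] proved a bound of the same shape with constant $3/\sqrt5$ in place of $2/\pi$. Global bounds were obtained by Haagerup and Schlichtkrull [13] and, most recently, by Bai and Li [14] and by Li [15]. These cover real Jacobi parameters and the forbidden region, which we do not treat, but they do not give the sharp pointwise envelope.

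Our proof splits the squared modulus of an exact amplitude into four "currents". Each current is bounded in terms of a solid angle at one vertex of the tetrahedron, and the four solid angles have a fixed sum.

## II. EXACT VM AMPLITUDE

Throughout, $(k,k',k'')$ is a cyclic permutation of $(1,2,3)$, the index $r$ runs from 0 to 3, and the spins obey the usual selection rules. Let

$$a_0=j_1+j_2+j_3,\quad a_k=j_k+l_{k'}+l_{k''},\quad n_k=a_0-2j_k,\quad b_k=a_k+n_k,\quad\mathcal N^2=\prod_r\frac{\prod_k(b_k-a_r)!}{(a_r+1)!}.\tag{5}$$

We define $\Pi(z)=(z+1)z\cdots(z+1-a_0)$ and

$$E_n(w)=\frac1{\Gamma(w+1)\Gamma(n-w+1)}=\frac{(-1)^n\sin\pi w}{\pi\,w(w-1)\cdots(w-n)},\qquad t(z;x)=\Pi(z-x_0)\prod_kE_{n_k}(z-a_k-x_k).\tag{6}$$

Racah's formula [16] states that the 6*j* symbol equals $\mathcal N\sum_{z\in\mathbb Z}(-1)^zt(z;0)$. The exact VM amplitude $\Psi$ is obtained by replacing the sum with an integral:

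$$F(x)=2\int_{-\infty}^{\infty}t(z;x)\,e^{i\pi z}\,dz,\qquad\Psi=\mathcal NF(0).\tag{7}$$

Integrals of this kind underlie the saddle-point calculations of Refs. [6,7]. We do not approximate this one.

Since $\sum n_k=a_0$, both $t$ and $\partial_zt$ are $O(z^{-2})$ on the real axis, and $F$ is entire in $x\in\mathbb C^4$. The function $t$ is entire of exponential type $3\pi$, so its Fourier transform vanishes at frequencies of modulus at least $3\pi$. For real $x$, Poisson summation therefore gives

$$\operatorname{Re}F=\sum_{z\in\mathbb Z}(-1)^z\,t,\qquad\operatorname{Im}F=\frac1\pi\sum_{z\in\mathbb Z}(-1)^z\,\partial_zt.\tag{8}$$

Thus the 6*j* symbol is exactly $(\Psi+\bar\Psi)/2$. The two terms take the place of the two mirror-image geometries of the VM.

Adding $h$ to all four $x_r$ multiplies $F$ by $e^{i\pi h}$. The currents at $x=0$ consequently obey a sum rule:

$$I_r=\operatorname{Im}\Big(\bar F\,\frac{\partial F}{\partial x_r}\Big),\qquad\sum_rI_r=\pi|F|^2.\tag{9}$$

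Along each coordinate direction $e_r$, the function $f(s)=F(se_r)$ satisfies a difference equation (see Appendix A):

$$A(s+\tfrac12)f(s+1)+D(s-\tfrac12)f(s-1)=B(s)f(s).\tag{10}$$

To state the coefficients, put $\nu_k=j_k(j_k+1)$ and $\mathcal B=2Y_1Y_2Y_3-\sum_k\nu_k(Y_{k'}+Y_{k''}-Y_k)$.

**Direction 0.** With $Y_k=L_{k'}+L_{k''}-s$,

$$A=\prod_k(Y_k+J_k),\qquad D=\prod_k(Y_k-J_k),\qquad B=\mathcal B.\tag{11a}$$

**Direction 1.** With $Y_1=L_2+L_3+s$, $Y_2=L_3-L_1+s$, and $Y_3=L_2-L_1+s$,

$$A=(Y_1-J_1)(J_2+Y_2)(J_3+Y_3),\quad D=(Y_1+J_1)(J_2-Y_2)(J_3-Y_3),\quad B=-\mathcal B.\tag{11b}$$

Directions 2 and 3 follow by cyclic permutation. Appendix A also shows that the Casoratian (the discrete Wronskian) has the same value in all four directions:

$$W=A(\tfrac12)\operatorname{Im}\big[\overline{f(0)}f(1)\big]=\frac1{\pi\mathcal N^2}.\tag{12}$$

## III. WIGNER 6*j* SYMBOLS

Using the tetrahedral symmetry of the symbol, we take $(J_1,J_2,J_3)$ to be a face of least perimeter. This means that

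$$J_{k'}+J_{k''}\le L_{k'}+L_{k''}\qquad(k=1,2,3).\tag{13}$$

Let $\mathbf L_1,\mathbf L_2,\mathbf L_3$ be the edge vectors at the opposite vertex. Let $2\gamma_0$ be the solid angle that they span, and $2\gamma_k$ the solid angle obtained by reversing $\mathbf L_k$. These four cones and their negatives tile space, so $0<\gamma_r<\pi$ and $\sum_r\gamma_r=\pi$.

Denote by $B_{VM}$ the value of $B(0)$ with each $\nu_k$ replaced by $J_k^2$, and by $\vartheta_k$ the angle between $\mathbf L_{k'}$ and $\mathbf L_{k''}$. In direction 0, the law of cosines gives

$$\sqrt{A(0)D(0)}=8L_1L_2L_3\prod_k\cos\frac{\vartheta_k}2,\qquad B_{VM}=4L_1L_2L_3\Big(1+\sum_k\cos\vartheta_k\Big).$$

In direction $k$, the same expressions hold with $\mathbf L_k$ reversed. The formulas of Euler and Cagnoli for the area of a spherical triangle state that

$$4e^{i\gamma_0}\prod_k\cos\frac{\vartheta_k}2=1+\sum_k\cos\vartheta_k+\frac{6iV}{L_1L_2L_3}.$$

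Hence, in each direction $r$,

$$B_{VM}=2\sqrt{A(0)D(0)}\cos\gamma_r,\qquad12V=\sqrt{A(0)D(0)}\sin\gamma_r.\tag{14}$$

We now fix a direction and bound its current. Let $G(s)$ be the entire function equal to $\operatorname{Im}[\overline{f(0)}f(s)]$ for real $s$. It solves Eq. (10), with $G(0)=0$, $G'(0)=I_r$, and $A(\frac12)G(1)=W$. We set

$$g(s)=\frac{\pi\,\omega(s)\,G(s)}{\mu(0)\,\omega(0)\,W\sin\pi s},\qquad\text{so that}\qquad g(0)=\frac{I_r}{\mu(0)W}.\tag{15}$$

The division by a sine follows the construction of resolvents of difference operators by Faddeev and Takhtajan [17]. The real meromorphic weights $\mu$ and $\omega$ are given in Appendix B. They are positive at $s=0$ and analytic on a strip $|\operatorname{Re}s|\le\sigma$ with $\frac12<\sigma<1$. Equation (10) becomes

$$\tilde A(s+\tfrac12)g(s+1)+\tilde D(s-\tfrac12)g(s-1)+\tilde B(s)g(s)=0,\tag{16}$$

where

$$\tilde A(s)=\mu(s-\tfrac12)A(s)\frac{\omega(s-\frac12)}{\omega(s+\frac12)},\qquad\tilde D(s)=\mu(s+\tfrac12)D(s)\frac{\omega(s+\frac12)}{\omega(s-\frac12)},\qquad\tilde B=\mu B.$$

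In the strip, $g$ is analytic, and $g$ and all three terms of Eq. (16) decay exponentially. The only singularities of these terms are simple poles of the first two at $s=0$. The first has residue $-1$.

Let $\phi$ be analytic and exponentially decaying in the strip, and real on the real axis. We multiply Eq. (16) by $\phi(-s)$ and integrate along $\operatorname{Re}s=\frac12$. We then move the first integral to $\operatorname{Re}s=-\frac12$ and the third to $\operatorname{Re}s=0$. The pole that is crossed gives

$$\frac1{2\pi}\int_{-\infty}^\infty\Big[\tilde A(i\xi)\,g_+\bar\phi_++\tilde D(i\xi)\,g_-\bar\phi_-+\tilde B(i\xi)\,g_0\bar\phi_0\Big]d\xi=\phi(0),\tag{17}$$

where the subscripts $\pm$ and $0$ denote evaluation at $\pm\frac12+i\xi$ and at $i\xi$.

Appendix B proves that, for all real $\xi$,

$$\operatorname{Re}\tilde A(i\xi)\ge A_*+\alpha_+^2\xi^2,\quad\operatorname{Re}\tilde D(i\xi)\ge D_*+\alpha_-^2\xi^2,\quad\operatorname{Re}\tilde B(i\xi)\ge\mu(0)B_{VM}+2\alpha_+\alpha_-(\xi^2-\tfrac14).\tag{18}$$

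Here $\alpha_\pm\ge0$ and $A_*,D_*>0$ are constants, and $A_*D_*=\mu(0)^2A(0)D(0)$.

By Fourier inversion, $g(s)=\int y(p)e^{ps}dp$, where $y$ is real and smooth, and $y$ and its derivatives are $O(e^{-\sigma|p|})$. Define

$$c(p)=A_*e^p+D_*e^{-p}+\mu(0)B_{VM}.$$

By Eq. (14), $c$ is positive, and

$$T\equiv\int_{-\infty}^{\infty}\frac{dp}{c}=\frac{\gamma_r}{\sqrt{A_*D_*}\,\sin\gamma_r}=\frac{\gamma_r}{12\mu(0)V}.$$

We take the real part of Eq. (17) with $\phi=g$ and apply Plancherel's theorem. Because $(e^{p/2}y)'(e^{-p/2}y)'=y'^2-y^2/4$, the terms containing $\alpha_\pm$ form a square:

$$g(0)\ge\int cy^2dp+\int\big[\alpha_+(e^{p/2}y)'+\alpha_-(e^{-p/2}y)'\big]^2dp\ge\frac{g(0)^2}{T}.\tag{19}$$

The last step is the Cauchy-Schwarz inequality applied to $g(0)=\int y\,dp$. Thus $0\le g(0)\le T$, and Eqs. (12) and (15) give

$$0\le\mathcal N^2I_r\le\frac{\gamma_r}{12\pi V}.\tag{20}$$

Summing over $r$, with Eq. (9) and $\sum\gamma_r=\pi$, we obtain $|\Psi|^2\le1/(12\pi V)$. Since the 6*j* symbol is $\operatorname{Re}\Psi$, this proves Eq. (1).

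The bound can be nearly attained at small spins. When all six spins equal 3, the symbol is $-1/14$ and $12\pi V=\sqrt2\,\pi(7/2)^3$, so the left side of Eq. (1) is 97% of the right side.

## IV. CLEBSCH-GORDAN COEFFICIENTS

We add a large integer $\Lambda$ to each $l_k$, keeping $m_k=l_{k'}-l_{k''}$ fixed, and shift $z$ by $a_3$. Then $\Pi/(2\Lambda)^{a_0+1}\to1$, and $(-1)^{a_3}\sqrt{2\Lambda}\,\Psi$ tends to the amplitude of Eq. (7) formed from

$$t=E_{n_1}(z+j_3-j_1-m_2)\,E_{n_2}(z+j_3-j_2+m_1)\,E_{n_3}(z),\qquad\mathcal N^2=\frac{\prod_kn_k!\,(j_k+m_k)!\,(j_k-m_k)!}{(a_0+1)!}.\tag{21}$$

The limit may be taken under the integral because the integrand is a polynomial in $\Lambda$. From here on, $F$, $\mathcal N$, and $\Psi$ refer to Eq. (21). By Racah's formula [16], the C-G coefficient is $\sqrt{2J_3}\operatorname{Re}\Psi$.

Three directions remain, and Eq. (9) holds for their currents. After division by $2\Lambda$, Eq. (11b) becomes

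$$A=(J_2+m_2+s)(J_3-m_3+s),\quad D=(J_2-m_2-s)(J_3+m_3-s),\quad B=2(m_2+s)(m_3-s)+\nu_2+\nu_3-\nu_1.\tag{22}$$

Here $A(0)D(0)=\lambda_2^2\lambda_3^2$ and $B_{VM}=\lambda_2^2+\lambda_3^2-\lambda_1^2$. Equation (14) then shows that $12V/\Lambda\to\beta$, and that $\gamma_k$ becomes the angle opposite $\lambda_k$ in the projected triangle. Equation (2) is therefore the limit of Eq. (1).

To control the phase, we let the $m_k$ be any real numbers with zero sum for which $|m_k|<J_k$ and $\beta>0$. We write $\Psi=\sqrt{2\rho/(\pi\beta)}\,e^{i\Theta}$ and define

$$\delta_{\rm a}=\frac{3S^4+9S^6M^2}{\lambda^2},\qquad S=\max_k\sec\frac{\gamma_k}2,\qquad M=\max_k\frac{|m_k|}{\lambda_k},\qquad\lambda=\min_k\lambda_k.\tag{23}$$

Appendix C bounds each current from both sides:

$$\frac{\gamma_k}{1+\delta_{\rm a}}\le\frac{\pi\beta}2\,\mathcal N^2I_k\le\gamma_k.\tag{24}$$

Summing over $k$ gives the bounds on $\rho$ in Eq. (4), and in particular $\Psi\ne0$. The middle member of Eq. (24) equals $\rho\,\partial\Theta/\partial x_k$, so

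$$\Big|\frac{\partial\Theta}{\partial x_k}-\gamma_k\Big|\le\delta_{\rm a}\gamma_k,\qquad\text{where}\quad\frac\partial{\partial x_1}=\frac\partial{\partial m_2},\quad\frac\partial{\partial x_2}=-\frac\partial{\partial m_1}.$$

The phase is known exactly at $m=0$. There, all three factors of $t$ are centered at $z=n_3/2$, and Cauchy's integral

$$E_n\Big(\frac n2+w\Big)=\frac1{2\pi\,n!}\int_{-\pi}^{\pi}\Big(2\cos\frac\varphi2\Big)^ne^{i\varphi w}d\varphi$$

expresses $e^{-i\pi n_3/2}F$ as a convolution of nonnegative functions. We may therefore take $\Theta=\pi n_3/2$.

We now integrate along the path $um_k$, $0\le u\le1$. The path stays in the allowed region, because $J_k^2-u^2m_k^2=\lambda_k^2+(1-u^2)m_k^2$ are the squared sides of a spatial triangle whose projection has sides $\lambda_k$. This proves Eq. (4), with

$$\Theta_{VM}=\frac{\pi n_3}2+\int_0^1(m_2\gamma_1-m_1\gamma_2)\,du,\qquad\delta_{\rm p}=\int_0^1\big(|m_2|\gamma_1+|m_1|\gamma_2\big)\,\delta_{\rm a}\,du,\tag{25}$$

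where $\gamma_k$ and $\delta_{\rm a}$ are evaluated at $um$. The first integral is elementary (Appendix C):

$$\Theta_{VM}=\frac\pi2(j_1+j_2-j_3)+m_2\gamma_1-m_1\gamma_2+\sum_kJ_k\varepsilon_k,\qquad\varepsilon_k=\arctan\frac{q_k}{J_k\beta},\tag{26}$$

with $q_k=J_k^2(m_{k'}-m_{k''})+m_k(J_{k'}^2-J_{k''}^2)$. Up to sign conventions, this is the phase obtained in Ref. [3] from five rotations of the VM wavefunctions.

The numerical constants in Eq. (23) are not optimized. At the lowest spins, and close to the turning points, Eq. (4) adds little to Eq. (2).

## V. WIGNER ROTATION MATRIX ELEMENTS

Let $j_1=j$, $m_1=m$, and $j_3=j_2+m'$, and let $j_2\to\infty$ with $m_2/j_2\to\cos\theta$. The C-G coefficient then tends, up to sign, to $d^{\,j}_{m'm}(\theta)$ [16]. From $\beta^2=4\lambda_1^2\lambda_2^2-(\lambda_3^2-\lambda_1^2-\lambda_2^2)^2$ we find

$$\frac{\beta^2}{4j_2^2}\to(J^2-m^2)\sin^2\theta-(m'-m\cos\theta)^2=R,$$

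so Eq. (2) gives Eq. (3). For $R>0$, the quantities $S$, $M$, $\lambda$, and $m_2\gamma_1$ have finite limits, uniformly along the path in Eq. (25). The error bounds of Eq. (4) therefore carry over to the *d*-functions.

To see that the bounds are optimal, take $j$ even:

$$d^{\,j}_{00}(\pi/2)^2=\frac1\pi\left[\frac{\Gamma(j/2+1/2)}{\Gamma(j/2+1)}\right]^2=\frac2{\pi J}\big[1+O(J^{-2})\big].\tag{27}$$

Equation (3) thus fails if its constant is reduced, or if $J$ is replaced by $j+h$ with a fixed $h>\frac12$. Either change in Eq. (1) or Eq. (2) would survive the limits taken above, so these inequalities are optimal in the same two senses. Among the lengths $j+h$, the VM choice $j+\frac12$ is the largest for which the classical amplitude bounds the quantum coefficient.

## SUMMARY

We have shown that the Vector-Model amplitude is a sharp upper bound for 6*j* symbols, Clebsch-Gordan coefficients, and Wigner *d*-functions, at every $j$ and throughout the classically allowed region. For the last two, we have also bounded the errors of the VM amplitude and phase explicitly. The geometrical picture of Ref. [3] therefore gives rigorous information at finite $j$. We have not considered the forbidden region, or the wavepacket and *g*-factor applications of that work.

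## APPENDIX A, on Section II: EXACT VM AMPLITUDE

**Derivation of Eq. (10).** Let $x$ be real. We assign to each factor $t_r$ of $t$ a center $z_r$, a number $h_r\neq0$, and a sign $\sigma_r$:

$$z_0=x_0+\frac{a_0}2-1,\quad h_0=-\frac{a_0+1}2,\quad\sigma_0=1;\qquad z_k=x_k+a_k+\frac{n_k}2,\quad h_k=\frac{n_k+1}2,\quad\sigma_k=-1.$$

Then $\sum_rh_r=1$. With $z_r^\pm=z_r\pm h_r$, Eq. (6) gives $(z-z_r^-)\,t_r(z+\frac12)=\sigma_r(z-z_r^+)\,t_r(z-\frac12)$. For $\tau=2te^{i\pi z}$, it follows that

$$\tau(z+\tfrac12)\prod_r(z-z_r^-)=\tau(z-\tfrac12)\prod_r(z-z_r^+),\tag{A1}$$

$$F(x\pm e_r)=\sigma_r\big(F\pm2h_rK_r^\pm\big),\qquad K_r^\pm=\int\frac{\tau(z\pm\frac12)}{z-z_r^\pm}\,dz.\tag{A2}$$

The integrands in Eq. (A2) are entire.

The function $\tau$ is a rational function, of order $z^{-2}$, times a function of period 1. Suppose $U$ is entire and equals $\tau(z-\frac12)$ times a rational function of order $z^2$. Then $U$ approaches the same periodic function at $+\infty$ and $-\infty$, so

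$$\int\big[U(z+\tfrac12)-U(z-\tfrac12)\big]dz=0.\tag{A3}$$

Fix $r$, put the origin of $z$ at $z_r$, and write $h=h_r$. For the three indices $r'\ne r$, define $d_{r'}=z_r-z_{r'}$, $\kappa_{r'}=h+h_{r'}$, and $P_\pm(z)=\prod_{r'}(z+d_{r'}\pm h_{r'})$. By Eq. (A1), we may choose

$$U=\frac{\tau(z-\frac12)P_-(z)}{z+h}=\frac{\tau(z+\frac12)P_+(z)}{z-h}.$$

The integrand of Eq. (A3) is then $\tau(z)$ times

$$\frac{P_-(z+\frac12)}{z+\frac12+h}-\frac{P_+(z-\frac12)}{z-\frac12-h}=C+\frac{P_-(-h)}{z+\frac12+h}-\frac{P_+(h)}{z-\frac12-h},\qquad C=\sum_{r'}d_{r'}(2h_{r'}-1).$$

The term linear in $z$ has cancelled because $\sum h_r=1$. Integrating and using Eq. (A2), we obtain

$$P_+(h)F(x+e_r)+P_-(-h)F(x-e_r)=\sigma_r\big[P_+(h)+P_-(-h)+2hC\big]F(x).\tag{A4}$$

Here $P_\pm(\pm h)=\prod(d_{r'}\pm\kappa_{r'})$. With $\sum\kappa_{r'}=1+2h$ and $d=\sum d_{r'}$, the bracket expands to

$$2\prod_{r'}d_{r'}-\sum_{r'}\kappa_{r'}(\kappa_{r'}-1)(d-2d_{r'}).$$

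For $r=0$, the pairs $(d_{r'},\kappa_{r'})$ are $(-Y_k,-j_k)$. For $r=1$, they are $(Y_1,-j_1)$, $(Y_3,j_3+1)$, and $(Y_2,j_2+1)$. Substitution gives Eqs. (10) and (11), which extend to complex $s$ by analyticity. Since $x$ was arbitrary, they also hold for non-quantized $l_k$.

**Equality of the Casoratians.** We now choose $U=\tau(z-\frac12)\prod_{r\ne0,k}(z-z_r^+)$. By Eq. (A1), this equals $\tau(z+\frac12)P(z)/[(z-z_0^+)(z-z_k^+)]$, where $P=\prod_r(z-z_r^-)$. The polynomial part in Eq. (A3) is again a real constant. Hence $P(z_0^+)K_0^+-P(z_k^+)K_k^+$ is a real multiple of $F$.

In every direction, $P(z_r^+)=2hP_+(h)$ and $\sigma_rP_+(h)=-A(\frac12)$. Equation (A2) then gives $\operatorname{Im}[\bar FP(z_r^+)K_r^+]=-W$, so $W$ is independent of the direction.

**Derivation of Eq. (12).** A unit step in direction 1 raises $a_1$ and $b_1$ by one. It leads to another admissible 6*j* symbol as long as $a_1<\min(b_2,b_3)$. By Eq. (10), the step multiplies $W$ by $D(\frac12)/A(\frac12)$, where

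$$A(\tfrac12)=\prod_{r\ne1}(b_1-a_r+1),\qquad D(\tfrac12)=(a_1+2)(b_2-a_1)(b_3-a_1).$$

It multiplies $\mathcal N^2$ by the reciprocal factor. It therefore suffices, by symmetry between 2 and 3, to evaluate $\mathcal N^2W$ when $a_1=b_2$.

In that case Eq. (8) gives $\operatorname{Re}f(1)=0$ and

$$\operatorname{Re}f(0)=\frac{(-1)^{b_2}(a_1+1)!}{(b_2-a_0)!\,(b_2-a_2)!\,(b_2-a_3)!\,(b_1-a_1)!\,(b_3-a_1)!}.$$

By Eq. (6),

$$E_{n_1}(z-b_2-1)\,E_{n_2}(z-a_2)=\frac{\sin\pi(z-b_2)}\pi\,E_{n_1+n_2+1}(z-a_2).$$

Equation (8) therefore gives $\operatorname{Im}f(1)=(-1)^{b_2}\Sigma/\pi$, where

$$\Sigma=\sum_{z\in\mathbb Z}\Pi(z)E_{n_1+n_2+1}(z-a_2)E_{n_3}(z-a_3)=\prod_{r\ne1}\frac{(a_r+1)!}{(b_1-a_r+1)!\,(b_3-a_r)!}.$$

This is the Pfaff-Saalschütz identity in the form [18]

$$\sum_{q}\binom{m-u+v}{q}\binom{n+u-v}{n-q}\binom{u+q}{m+n}=\binom um\binom vn,$$

with $q=z-a_2$, $u=a_2+1$, $v=a_3+1$, $m=b_1-a_3+1$, and $n=b_3-a_2$. We have used $\sum a_r=\sum b_k$. Multiplying $A(\frac12)$, $\operatorname{Re}f(0)$, and $\operatorname{Im}f(1)$ gives $W=1/(\pi\mathcal N^2)$.

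## APPENDIX B, on Section III: WIGNER 6*j* SYMBOLS

Let $X_k=L_{k'}+L_{k''}\ge1$ and $r_k=J_k^2/X_k^2<1$. Whenever $Y_k=X_k\pm s$, we write

$$\frac{Y_k^2-J_k^2}{Y_k^2-\frac14}=1-w_k,\qquad w_k=\frac{\nu_k}{Y_k^2-\frac14}.$$

On the imaginary axis, $|w_k|\le\nu_k/(X_k^2-\frac14)\le r_k$.

**Derivation of Eq. (18) in direction 0.** Label the edges so that $J_1$ is the largest $J_k$, and choose

$$\mu=\frac1{Y_1Y_2Y_3},\qquad\omega=\frac{\Gamma(Y_1-j_1)}{\Gamma(Y_1)}\prod_{k=2,3}\frac{\Gamma(Y_k+1)}{\Gamma(Y_k+j_k+1)}.$$

Both weights are analytic for $\operatorname{Re}s<1$ and grow at most polynomially in the strip. Here $G$ is a polynomial, so the factor $1/\sin\pi s$ supplies the required decay. We find

$$\tilde A=1-w_1,\qquad\tilde D=(1-w_2)(1-w_3),\qquad\tilde B=2-\frac{\sum_k\nu_k(2L_k-s)}{Y_1Y_2Y_3}.$$

We take $\alpha_\pm=0$, $A_*=1-r_1$, and $D_*=(1-r_2)(1-r_3)$. The bound on $\tilde A$ is immediate.

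For $\tilde D$, Eq. (13) gives $X_2,X_3\ge J_2+J_3$, and hence $r_2+r_3\le1$. Put $\Delta=r_2-\operatorname{Re}w_2\ge0$. Then

$$|1-w_2|\le\frac{|1-w_2|^2+(1-r_2)^2}{2(1-r_2)}\le1-r_2+\frac\Delta{1-r_2}.$$

It follows that

$$\operatorname{Re}\tilde D\ge1-\operatorname{Re}w_2-r_3|1-w_2|\ge D_*+\Delta\,\frac{1-r_2-r_3}{1-r_2}\ge D_*.$$

For $\tilde B$, note first that $\tilde B(0)\ge\mu(0)B_{VM}$, because $\nu_k<J_k^2$. If $\nu=\sum\nu_k$ vanishes, $\tilde B$ is constant. Otherwise, put $\kappa=2\sum\nu_kL_k/\nu$. The modulus of $2-\tilde B(i\xi)$ is largest at $\xi=0$, as required, provided that

$$\kappa^{-2}\le\sum_kX_k^{-2}.\tag{B1}$$

This condition is symmetric in the labels, so we may assume $L_1\le L_2\le L_3$. If $\nu_1\le\nu/2$, then $\kappa\ge L_1+L_2=X_3$, and Eq. (B1) holds.

If $\nu_1>\nu/2$, then $J_1>J_2$, and Eq. (13) gives $L_3\le L_1+J_2\le(3L_1+L_2)/2$. The inequality $j_1\le j_2+j_3$ gives $\nu_1\le2\nu/3$, so $\kappa\ge(4L_1+2L_2)/3$. Hence $\sum X_k\le5L_1+3L_2\le9\kappa/2$. Equation (B1) follows from $\sum X_k^{-2}\ge27/(\sum X_k)^2$.

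**An inequality for the tetrahedron.** Label the edges so that $L_2\ge L_3$, and put $\ell=\max(L_1-L_2,0)/X_1$. We claim that $L_1\le X_1$ and

$$r_1(1+4\ell)\le1-(1-L_1/X_1)^2.\tag{B2}$$

For this argument only, scale the lengths so that $L_2+L_3=1$. Equation (B2) then reads $J_1^2(1+4\ell)\le L_1(2-L_1)$. We use Eq. (13), the triangle inequalities, and Ptolemy's inequality $J_1L_1\le J_2L_2+J_3L_3$. The first claim follows from $2L_1\le(J_2+L_3)+(J_3+L_2)\le2$. For the second, there are three cases.

*(i) $L_1\le L_2$, so that $\ell=0$.* Equation (13) gives $2J_1+J_2+J_3\le2L_1+1$. Since $J_2+J_3\ge1-2L_1$ and $J_2+J_3\ge J_1$, we have $J_1\le2L_1$ and $J_1\le(2L_1+1)/3$. The first bound suffices for $L_1\le\frac25$. The second suffices otherwise, because

$$9L_1(2-L_1)-(2L_1+1)^2=(13L_1-1)(1-L_1).$$

*(ii) $L_1>L_2$ and $J_1\le L_1$.* With $J_2\le1-J_3$ and $J_3\ge\ell$, Ptolemy's inequality gives

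$$J_1L_1\le L_2-\ell(2L_2-1)=L_1-2\ell L_2.$$

Since $L_1=L_2+\ell$ and $L_2\ge\frac12$, it follows that $J_1(1+2\ell)\le1$. Therefore

$$J_1^2(1+4\ell)=J_1\big[2J_1(1+2\ell)-J_1\big]\le J_1(2-J_1)\le L_1(2-L_1).$$

*(iii) $J_1>L_1>L_2$.* Put $H^2=L_2^2+L_3^2\ge\frac12$. Equation (13) gives $J_k\le L_k-(J_1-L_1)$ for $k=2,3$, so Ptolemy's inequality gives $J_1L_1\le H^2-(J_1-L_1)$. Since $J_1\le1$, this implies $L_1<J_1\le H$.

The function $L(2-L)-H^2(1+4L-4L_2)$ decreases for $L\ge0$. Using $2H^2-1=(2L_2-1)^2$, its value at $L=H$ is

$$2H(2L_2-1)(H-2L_2+1)\ge0.$$

It is therefore nonnegative at $L=L_1$, which proves Eq. (B2).

**Derivation of Eq. (18) in direction 1.** With $L_2\ge L_3$, choose

$$\mu=\frac1{Y_1},\qquad\omega=\frac{\Gamma(Y_1-j_1)}{\Gamma(Y_1)}\,\Gamma(j_3+1+Y_3)\,\Gamma(j_2+1-Y_2).$$

By the selection rules, both weights are analytic for $|\operatorname{Re}s|<1$. Equation (6) gives $G=O(e^{\pi|\operatorname{Im}s|})$ on vertical strips. Up to powers, $\omega$ and $1/\sin\pi s$ each decay as $e^{-\pi|\operatorname{Im}s|}$, which gives the required decay. We find

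$$\tilde A=J_2^2-Y_2^2,\qquad\tilde D=(1-w_1)(J_3^2-Y_3^2),\qquad\tilde B=-2Y_2Y_3+\nu-\frac K{Y_1},$$

where $K=\nu_1(X_1+2L_1)-(\nu_2-\nu_3)(L_2-L_3)$. We take

$$\alpha_+=1,\quad\alpha_-=1-\frac{L_1}{X_1}\in[0,1],\quad A_*=\tilde A(0),\quad D_*=(1-r_1)Q,\quad Q=J_3^2-(L_1-L_2)^2.$$

The bound on $\tilde A$ is then an equality.

For $\tilde B$, the selection rules and Eq. (13) give $|\nu_2-\nu_3|\,|L_2-L_3|\le j_1^2(J_2+J_3)\le\nu_1X_1$, so $K\ge0$. Hence

$$\operatorname{Re}\tilde B(i\xi)\ge\tilde B(0)+2\xi^2=\mu(0)B_{VM}-\frac{\alpha_-}2+2\xi^2,$$

which implies the third inequality of Eq. (18).

For $\tilde D$, put $\zeta=1/(4X_1^2-1)$ and $\hat r=w_1(0)=r_1-(1-r_1)\zeta$. Then

$$\operatorname{Re}\tilde D=(1-\operatorname{Re}w_1)(Q+\xi^2)+2\xi(L_1-L_2)\operatorname{Im}w_1\ge D_*+\big\{1-\hat r\,[1+4\ell(1+\zeta)]\big\}\xi^2.$$

Equation (B2) implies $4\ell r_1\le1-r_1$, so

$$\hat r\,[1+4\ell(1+\zeta)]=r_1(1+4\ell)+\zeta\big\{4\ell r_1-(1-r_1)[1+4\ell(1+\zeta)]\big\}\le r_1(1+4\ell)\le1-\alpha_-^2.$$

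This completes the proof of Eq. (18). Directions 2 and 3 follow by relabeling.

## APPENDIX C, on Section IV: CLEBSCH-GORDAN COEFFICIENTS

**Equation (12) for real $m$.** The difference equation and the equality of the Casoratians were derived for arbitrary real $x$, so they hold for the limiting function at all real $m$. We continue $\mathcal N^2W$ to complex $(m_1,m_2)$. By the unit-step argument of Appendix A, it has period 1 in each variable. It has no poles where all $|\operatorname{Re}m_k|<1$. The integer translates of the set $\max_k|\operatorname{Re}m_k|\le\frac23$ cover $\mathbb C^2$, so the function is entire.

A common shift of $x_1,x_2,x_3$ leaves $W$ unchanged, so we may set the median of their imaginary parts to zero. On the set above, Eq. (6) then bounds $W$ by a polynomial times

$$\exp\Big(2\pi\sum_k|\operatorname{Im}x_k|\Big)=\exp\Big(\pi\sum_k|\operatorname{Im}m_k|\Big).$$

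By Stirling's formula, $\mathcal N^2$ cancels this exponential. An entire periodic function of polynomial growth is constant, so $\mathcal N^2W=1/\pi$ for all $m$.

**Derivation of Eq. (24).** In direction 1, choose $\mu=1$ and $\omega=\Gamma(j_3+1-m_3+s)\,\Gamma(j_2+1-m_2-s)$. Since $|m_k|<J_k$, this weight is analytic on a strip with $\sigma>\frac12$, and the decay follows as in Appendix B. Now

$$\tilde A=J_2^2-(m_2+s)^2,\qquad\tilde D=J_3^2-(m_3-s)^2,\qquad\tilde B=B_{VM}-\tfrac14+2(m_3-m_2)s-2s^2.$$

Equation (18) holds with $\alpha_\pm=1$, and

$$c=\lambda_2^2e^p+\lambda_3^2e^{-p}+2\lambda_2\lambda_3\cos\gamma_1,\qquad T=\frac{2\gamma_1}\beta,\qquad g(0)=\pi\mathcal N^2I_1.$$

Equation (19) gives the upper bound in Eq. (24).

For the lower bound, we write $\phi(s)=\int\eta(p)e^{ps}dp$. Plancherel's theorem turns Eq. (17) into

$$\int cy\eta\,dp+\mathcal E(y,\eta)+\int v\,(y'\eta-y\eta')\,dp=\int\eta\,dp,\tag{C1}$$

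where

$$\chi=2\cosh\frac p2,\qquad v=\chi\,(m_2e^{p/2}-m_3e^{-p/2}),\qquad\mathcal E(y,\eta)=\int\Big[(\chi y)'(\chi\eta)'+\tfrac14y\eta\Big]dp.$$

The choice $\eta=y$ gives $g(0)=\int cy^2dp+\mathcal E(y,y)$.

Next we choose $\eta=1/c$. This is allowed, since the corresponding $\phi$ is a multiple of $(\lambda_3/\lambda_2)^s\sin(\gamma_1s)/\sin\pi s$. With $\mathcal R=2v\eta'+v'\eta$, Eq. (C1) reads

$$T=\int y(1-\mathcal R)\,dp+\mathcal E(y,\eta).$$

Because $\int(\mathcal R/c)\,dp=\int(v\eta^2)'dp=0$, the Cauchy-Schwarz inequality gives

$$T^2\le g(0)\Big[T+\int\frac{\mathcal R^2}c\,dp+\mathcal E(\eta,\eta)\Big].\tag{C2}$$

Let $\hat c=(\lambda_2e^{p/2}+\lambda_3e^{-p/2})^2$. Since $c=\hat c-4\lambda_2\lambda_3\sin^2(\gamma_1/2)$, we have

$$\hat c\le S^2c,\qquad|c'|\le\sqrt{c\,\hat c}\le Sc,\qquad\chi^2\le\frac{\hat c}{\lambda^2},\qquad|v|,|v'|\le\frac{M\hat c}\lambda.$$

Thus $|\mathcal R|\le3S^3M/\lambda$. Using $|\chi'|\le\chi/2$ and $\chi\ge2$, we also have

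$$\mathcal E(\eta,\eta)\le\Big[\big(S+\tfrac12\big)^2+\tfrac1{16}\Big]\int\frac{\chi^2}{c^2}\,dp\le\frac{3S^4}{\lambda^2}\,T.$$

Equation (C2) now gives $T\le(1+\delta_{\rm a})\,g(0)$, which is the lower bound in Eq. (24). The other two directions follow by cyclic permutation.

**Derivation of Eq. (26).** This is an instance of the Schläfli identity, whose role here goes back to Ref. [2]. Let a dot denote the operator $m_1\partial/\partial m_1+m_2\partial/\partial m_2$, and let $\beta_0$ be the value of $\beta$ at $m=0$. Expanding the definitions gives

$$\sum_kq_k=0,\qquad\beta\dot\beta=\beta^2-\beta_0^2,\qquad J_k^2\beta^2+q_k^2=\beta_0^2\lambda_k^2.$$

Differentiating $\varepsilon_k$ and $\cot\gamma_k=(\lambda_{k'}^2+\lambda_{k''}^2-\lambda_k^2)/\beta$, we find

$$J_k\dot\varepsilon_k=\frac{J_k^2q_k}{\beta\lambda_k^2},\qquad\dot\gamma_k=\frac{m_{k''}q_{k''}}{\beta\lambda_{k''}^2}-\frac{m_{k'}q_{k'}}{\beta\lambda_{k'}^2}.$$

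Therefore

$$m_2\dot\gamma_1-m_1\dot\gamma_2+\sum_kJ_k\dot\varepsilon_k=\frac1\beta\sum_kq_k=0.$$

Along the path $um$, the right side of Eq. (26) thus has $u$-derivative $m_2\gamma_1-m_1\gamma_2$. It equals $\pi n_3/2$ at $u=0$, so it agrees with Eq. (25).
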